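\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Shiba molecules beyond the ladder approximation:\\
exact thresholds and the fate of the Mexican hat}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A mobile magnetic impurity in a BCS superfluid has been predicted to bind a quasiparticle into a midgap ``Shiba molecule'' with a Mexican-hat dispersion. We solve this problem at weak coupling for the full many-body Hamiltonian, with error bounds that hold at every momentum and down to threshold. For contact exchange the dispersion is obtained in closed form in one, two and three dimensions. In one and two dimensions the Mexican hat appears at a universal ratio of recoil to binding energy. In three dimensions it is absent, contrary to the original prediction: the band is a parabola whose mass diverges at threshold. Any purely attractive exchange of nonzero range restores the Mexican hat, and the molecule then first binds on the Fermi surface. At strong coupling, we prove that a heavy impurity with $s$- and $p$-wave exchange can have a Mexican-hat molecule as its absolute ground state.
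\end{abstract}

\maketitle

Atomic mixtures allow one to attach an excitation of a many-body medium to a particle that moves, and so to build composite objects whose kinematics are set by the medium. The simplest proposal of this kind is the midgap Shiba molecule of Gopalakrishnan, Parker and Demler (GPD)~\cite{gpd}. It consists of a spin-selective impurity in a Fermi superfluid together with its Yu-Shiba-Rusinov (YSR) quasiparticle~\cite{ysr,balatsky}. GPD argued that for a light impurity the molecule has a spherical dispersion minimum at the Fermi momentum $k_F$, and they estimated the couplings at which it appears and becomes the ground state. Their estimates rest on the ladder approximation and on a small patch of the Fermi surface. Later work has treated the even-parity polaron approximately~\cite{polarons,hu} and the pinned impurity exactly~\cite{wang}, and Ref.~\cite{hu} lists the YSR state of a moving impurity as unresolved. We know of no controlled calculation of its dispersion.

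Here we give such a calculation, keeping the whole Fermi surface and arbitrarily many quasiparticle pairs. The answer depends on the dimension $d$ and on the range of the interaction. The Mexican hat exists for $d=1,2$. For the three-dimensional contact model of GPD it does not exist at weak coupling, but this model turns out to be marginal: any attraction in higher partial waves restores it. The closest precedents are two-body problems in which only one atom is spin-orbit coupled, where the lowest dimer was found to have zero momentum~\cite{shi,cuiyi}.

The dispersion is controlled by the ratio of two energies. One is the recoil $E_R=k_F^2/2M$ of an impurity of mass $M$. The other is the binding energy $E_\infty$ of the YSR state when the impurity is pinned. A molecule at rest can use the entire Fermi surface, but pays $E_R$ everywhere on it. A molecule with momentum $k_F$ pays no recoil at one point and $4E_R$ at the opposite point. In three dimensions these two options tie at threshold, for the same reason that the potential inside a charged shell is constant.

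Below, we first reduce the many-body problem to an operator on the Fermi surface and solve it for contact exchange. We then obtain the effective mass and the effect of a finite range. Finally, we treat the parity-changing transition of a heavy impurity. All proofs are in the Supplemental Material.

\emph{Model}. In the frame of the impurity~\cite{llp}, the Hamiltonian at total momentum $\bP$ is
\begin{align}
H(\bP)&=\frac{(\bP-\bP_f)^2}{2M}+H_{BCS}+W, \label{model}\\
H_{BCS}&=\int_{\bk}\Big[\sum_\sigma \xi_k c^\dagger_{\bk\sigma}c_{\bk\sigma}
+\Delta(c^\dagger_{\bk\uparrow}c^\dagger_{-\bk\downarrow}+\mathrm{h.c.})\Big],\nonumber\\
W&=\int_{\bk}\int_{\bk'}\sum_\sigma (V+\sigma J)(\bk-\bk')\,c^\dagger_{\bk\sigma}c_{\bk'\sigma}.\nonumber
\end{align}
Here $\bP_f$ is the fermion momentum, $\sigma=\pm1$, $\xi_k=v_F(k-k_F)$, and $\int_\bk=\int_{k\le 2k_F}d^dk/(2\pi)^d$. As in Ref.~\cite{gpd} the gap is a fixed parameter; we take $\Delta\le v_Fk_F/4$. We write $E_k=(\xi_k^2+\Delta^2)^{1/2}$ and $t_\bq=q^2/2M$, and $N(0)$ is the density of states per spin. In real space $V$ and $J$ are real, isotropic, and vanish beyond a radius $b$. Delta functions are allowed, and $U=\int d^dx\,(|V|+|J|)$ is the total strength. The contact model of GPD has constant $V(\bk)$ and $J(\bk)$.

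The charge $Q=N_\uparrow-N_\downarrow$ is conserved. Let $e_0$ be the exact ground-state energy for $Q=0$ (the atomic branch). A dressed atom and a distant quasiparticle cost at least $e_0+\Delta$. A \emph{midgap molecule} is an eigenstate with $Q=1$ and energy $e_0+\Delta-\kappa$, where $\kappa>0$. The sector $Q=-1$ follows from $J\to-J$. Our small parameters are
\beq\label{small}
\delta=2U\!\int_\bk\frac1{E_k},\qquad \ep=\sqrt\delta+\sqrt{\frac{\Delta}{Mv_F^2}} .
\eeq
With $\bar g=\pi N(0)U$, $\delta$ is of order $\bar g\ln(v_Fk_F/\Delta)$. The second term in $\ep$ is small in the BCS limit. We assume that $\ep$ is small and that $E_R\le\Delta/\delta$, which includes light impurities with $E_R\gg\Delta$.

\emph{Molecular threshold}. Let $\langle\cdot\rangle$ be the average over unit vectors $\bn$. Let $\cG$ be the operator on the unit sphere with kernel $-\pi N(0)J(k_F\bn-k_F\bn')$. Its eigenvalues $g_l$ are the partial-wave couplings, and $g_l>0$ means attraction. We set $E_\infty=2\Delta(\max_l g_l)^2$, assuming that some $g_l$ is positive. Define
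\beq\label{bs}
\mathcal B=r^{1/2}\,\cG\,r^{1/2},\qquad
r(\bn)=\sqrt{\frac{2\Delta}{\kappa+t_{\bP-k_F\bn}}}.
\eeq
Let $n(x)$ count the eigenvalues of $\mathcal B$ above $x$, and let $\nu(\bP,\kappa)$ count the exact $Q=1$ states of $H(\bP)$ below $e_0+\Delta-\kappa$. Our central result is that, for every $\bP$ and every $0<\kappa\le\Delta$,
\beq\label{count}
n(1+\eta)\le\nu(\bP,\kappa)\le n(1-\eta),
\eeq
where $\eta=C\ep(1+\bar g\langle r\rangle)$ and the upper bound is used for $\eta<1$. The constant $C$, and the required smallness of $\ep$, depend only on $d$ and $k_Fb$. They do not depend on $\Delta/v_Fk_F$. For $M=\infty$, Eq.~\eqref{count} gives the pinned binding energies $2\Delta g_l^2$, and $\mathcal B$ reduces to the operator known from one-body problems with a degenerate band minimum~\cite{degenerate}.

For contact exchange, $\cG$ has the single eigenvalue $g=-\pi N(0)J$, and $\mathcal B$ has the single eigenvalue $g\langle r\rangle$. The binding condition $g\langle r\rangle=1$ becomes
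\beq\label{means}
\mathcal M_d\big(\sqrt{\kappa+a_+},\sqrt{\kappa+a_-}\big)=\sqrt{E_\infty},
\eeq
where $a_\pm=(P\pm k_F)^2/2M$. Here $\mathcal M_d$ is the \emph{harmonic} mean for $d=1$, the \emph{arithmetic-geometric} mean for $d=2$, and the \emph{arithmetic} mean for $d=3$. By Eq.~\eqref{count}, the exact binding energy $\kappa(P)$ lies between the two solutions of Eq.~\eqref{means} obtained from $E_\infty\to(1\pm C\ep)E_\infty$. In this statement $C$ also depends on $|V/J|$, and we set $\kappa=0$ when there is no midgap state. Table~\ref{tab} collects the consequences.

\begin{table}[b]
\caption{The midgap molecule for weak contact exchange. The last column is the binding energy at $P=k_F$ for $E_R\gg E_\infty$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$d$ & exists & Mexican hat & light impurity\\ \hline
1 & always & $E_R>E_\infty/3$ & $E_\infty/4$\\
2 & always & $E_R>2E_\infty/3$ & $64E_R\,e^{-2\pi\sqrt{E_R/E_\infty}}$\\
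3 & $E_R<E_\infty$ & never & unbound
\end{tabular}
\end{ruledtabular}
\end{table}

In three dimensions Eq.~\eqref{means} has a positive solution if and only if $E_\infty>\max(E_R,t_\bP)$, and then
\beq\label{parabola}
\kappa(P)=\Big(1-\frac{E_R}{E_\infty}\Big)\Big(E_\infty-\frac{P^2}{2M}\Big).
\eeq
The threshold coupling is therefore
\beq\label{threshold}
|J_{\rm th}|N(0)=\frac{k_F}{2\pi\sqrt{M\Delta}}\,[1+O(\ep)].
\eeq
Below it the many-body Hamiltonian has no midgap molecule at any momentum. At threshold the band is flat, and the whole ball $P<k_F$ binds at once. Above threshold the band is a parabola centered at $P=0$. Many-body corrections cannot produce an off-center minimum deeper than $C\ep E_\infty$.

Equation~\eqref{threshold} fixes the coefficient in the threshold estimate $E_\infty\sim E_R$ of GPD. The state they found at $P=k_F$ does exist, but it is less strongly bound than the state at rest, by a factor $1-E_R/E_\infty$. The patch approximation misses this because at threshold the patch radius $\sqrt{ME_\infty}$ is already of order $k_F$.

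For $d=1,2$, by contrast, $\langle r\rangle$ diverges at $P=k_F$ as $\kappa\to0$, so arbitrarily weak exchange binds. When $E_R>(1+C\ep)E_\infty$ there is no midgap state at $P=0$, so the minimum necessarily lies at nonzero momentum. It approaches $k_F$ as $E_R/E_\infty\to\infty$. This establishes the picture of GPD in these dimensions.

\emph{Effective mass}. We now take the scaling limit $\ep\to0$ with $E_R/E_\infty$ and the shape of the potentials fixed. Suppose $g_0>g_l$ for all $l\ge1$ and $E_R<E_\infty$. The exact molecular mass at $P=0$ then converges to
\beq\label{mass}
\frac{M}{M^*}=1-\frac{E_R}{d\,E_\infty}\,\frac{3g_0-g_1}{g_0-g_1}.
\eeq
For contact exchange ($g_1=0$) the curvature changes sign at $E_R=dE_\infty/3$. This is the sharp boundary between heavy and light impurities. At any fixed ratio below it, and for small enough $\ep$, the exact global minimum is at $P=0$. A state at rest is bound only for $E_R<E_\infty$, so $d=3$ is precisely the dimension in which the boundary merges with the threshold.

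\emph{Finite range}. Because the contact model is marginal in $d=3$, higher partial waves decide the outcome. If $g_l\le0$ for all $l\ge1$, the minimum stays at $P=0$. Suppose instead that all $g_l\ge0$ and that some $g_l$ with $l\ge1$ is positive. This holds for every purely attractive exchange of nonzero range. The threshold is then
\beq\label{geff}
E_R=2\Delta g_{\rm eff}^2,\qquad
g_{\rm eff}=\big\|\cG^{1/2}\,|\hat{\mathbf z}-\bn|^{-1}\cG^{1/2}\big\|,
\eeq
and $g_{\rm eff}$ is strictly larger than every $g_l$. The molecule first binds at $P=k_F$ and nowhere else. This follows from the maximum principle, since $r$ becomes a Coulomb kernel at $\kappa=0$. Thus a Mexican hat occurs throughout the window $E_\infty<E_R<2\Delta g_{\rm eff}^2$. When $g_0$ is the largest coupling, Eq.~\eqref{mass} and the bound $g_{\rm eff}\ge g_0+g_1/3$ show that it occurs at least for
\beq\label{window}
\frac{3(g_0-g_1)}{3g_0-g_1}<\frac{E_R}{E_\infty}<\Big(1+\frac{g_1}{3g_0}\Big)^2 .
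\eeq

\emph{Parity-changing transition}. At weak coupling the molecule is the lowest state of its sector, but it costs nearly $\Delta$. To see whether a Mexican hat can be the absolute ground state, we go to strong coupling and large $M$. We take $d=3$ and $V=0$, and replace $J(\bk-\bk')$ by its $s$- and $p$-wave form $J_0+3J_1\,\hat{\bk}\cdot\hat{\bk}'$. For a pinned impurity either YSR level crosses zero at the same coupling $J_*<0$. We write $g_*=\pi N(0)|J_*|$.

For contact exchange ($J_1=0$) the molecule crosses the atom at rest, at
\beq\label{jc}
\frac{J_c}{J_*}=1+\frac{2g_*^2}{\pi}\frac{E_R}{\Delta}+O(M^{-2}).
\eeq
The coefficient is quoted in the BCS limit, and Eq.~\eqref{jcexact} gives it exactly. The shift is the superfluid counterpart of the recoil gap of a heavy impurity in a normal Fermi gas~\cite{massgap}.

When $J_0$ and $J_1$ are both close to $J_*$, the recoil mixes the $s$ and $p$ levels linearly in $\bP$. It also couples the quasiparticles to each other, so all sixteen occupations of the four levels compete. We find that, for every sufficiently large $M$, there is an open set of couplings for which \emph{the absolute ground state has $Q=1$ and lies on a sphere of nonzero momentum}. At one point of this set, to leading order in $1/M$ and in the BCS limit, the sphere has radius $k_F/2$. It lies $E_R/12$ below both the atom and the molecule at rest. This is impossible for the Fr\"ohlich polaron, whose minimum is always at $P=0$~\cite{lampart}.

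\emph{Experimental implementation}. The radio-frequency protocol of Ref.~\cite{gpd} would measure $\kappa(P)$. Our results suggest looking for the Mexican hat in a two-dimensional gas, where contact exchange suffices and $M^*$ changes sign at $g^2=3E_R/4\Delta$. In three dimensions the corresponding signature is a band that flattens as the coupling is lowered to threshold. For Cs in Li with $\Delta=0.1E_F$, Eq.~\eqref{threshold} gives $g\approx0.5$. This number is an extrapolation, since we have not evaluated the constants in our bounds.

\emph{Outlook}. We have determined the weak-coupling dispersion of the midgap Shiba molecule, and have identified interactions for which it is a Mexican hat. Two questions remain open. First, we have not treated strong coupling with $E_R\gtrsim\Delta$, so our results neither confirm nor exclude the light-impurity parity transition estimated by GPD. Second, our model, like theirs, omits the response of the order parameter and the phonons. Since the three-dimensional contact model is marginal, these effects could matter near its threshold.

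\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Material}

We first prove Eq.~\eqref{count}, then derive the dispersions that follow from it, and finally treat the parity transition. The main difficulty is that the polaronic energy shift can be much larger than the binding energy, so it must cancel exactly. We arrange this by adding a quasiparticle to the \emph{exact} atomic states. The tools (the pull-through formula, Schur complements and the Birman-Schwinger principle) are standard; see Ref.~\cite{bosonic} for related weak-coupling analyses of bosonic polarons. In the first two sections $C$ depends only on $d$ and $k_Fb$, $\ep$ is small, and $M=\infty$ is allowed. Note that $\bar g\le C\delta$. The trace and Hilbert-Schmidt norms of operators are $\|\cdot\|_1$ and $\|\cdot\|_2$.

\section*{Reduction of the many-body problem}

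\subsection*{Pinned impurity}

In terms of the Nambu field $\Psi_\bk=(c_{\bk\uparrow},c^\dagger_{-\bk\downarrow})^T$, the operator $H_{BCS}+W$ is the second quantization of
\[
h=h_0+w,\qquad h_0=\xi_k\tau_3+\Delta\tau_1,\qquad w(\bk,\bk')=J(\bk-\bk')+V(\bk-\bk')\tau_3 .
\]
Let $\Pi_\pm$ and $\Pi^0_\pm$ be the positive and negative spectral projections of $h$ and $h_0$. In real space $w$ is a superposition of point potentials of total weight $U$. Hence $\hat w=|h_0|^{-1/2}w|h_0|^{-1/2}$ obeys $\|\hat w\|_1\le\delta$. Put $Y=|\hat w|^{1/2}$ and $A_\omega=|h_0|^{1/2}(h_0-i\omega)^{-1}$. Summing the Born series gives
\beq\label{born}
(h-i\omega)^{-1}-(h_0-i\omega)^{-1}=-A_\omega Y\theta_\omega YA_\omega,\qquad \|\theta_\omega\|\le(1-\delta)^{-1}.
\eeq
Since $\int d\omega\,A_\omega^\dagger A_\omega=\pi$, we have $\int d\omega\|YA_\omega\|_2^2=\int d\omega\|A_\omega Y\|_2^2\le\pi\delta$. Three bounds follow:
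\beq\label{static}
\|\Pi_+-\Pi_+^0\|_1\le\delta,\qquad \|h^{-1}-h_0^{-1}\|\le\frac{2\delta}{\Delta},\qquad
\big\||h|^{-1/2}f\big\|\le\frac{\||h_0|^{-1/2}f\|}{1-\delta}.
\eeq
The first is the integral of Eq.~\eqref{born} over $\omega/2\pi$, and the second is its value at $\omega=0$. For the third, use $\||h|^{-1/2}f\|^2=\pi^{-1}\int d\omega\|(h-i\omega)^{-1}f\|^2$, the triangle inequality, and $\|YA_\omega f\|\le\sqrt\delta\,\||h_0|^{-1/2}f\|$. The third bound implies $|h|\ge(1-\delta)^2\Delta$.

When $\Pi_+-\Pi_+^0$ is Hilbert-Schmidt, the ground state $\Omega_\infty$ of the pinned problem lies in the Fock space of the BCS vacuum $|0\rangle$~\cite{shale}. It has $Q=0$ because $\|\Pi_+-\Pi_+^0\|<1$. We drop a constant and write
\[
H(\bP)=K+(\bP-\bP_f)^2/2M ,
\]
where $K\ge0$ is the energy of the quasiparticles of $h$, and $K\Omega_\infty=0$. The mean number of BCS quasiparticles in $\Omega_\infty$ is $\|\Pi_+-\Pi^0_+\|_2^2\le\delta^2$. With a suitable phase, therefore, $\|\Omega_\infty-|0\rangle\|\le\sqrt2\,\delta$. Inversion symmetry gives $\langle\bP_f\rangle=0$ in $\Omega_\infty$. Since $\bk$ commutes with $\Pi^0_+$,
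\beq\label{variance}
\frac{\langle\Omega_\infty,\bP_f^2\,\Omega_\infty\rangle}{2M}
=\frac1{2M}\sum_i\big\|\Pi_+[\Pi_+-\Pi_+^0,k_i]\Pi_-\big\|_2^2\le C\delta^2E_R\le C\delta\Delta .
\eeq

\subsection*{Atomic branch}

Let $e(\bq)$ be the bottom of the spectrum of $H(\bq)$ for $Q=0$. The trial state $\Omega_\infty$ gives $0\le e(\bq)\le t_\bq+C\delta^2E_R$. Excitations in this sector come in pairs, so $H(\bq)\ge K\ge\frac32\Delta(1-|\Omega_\infty\rangle\langle\Omega_\infty|)$. For $t_\bq\le\Delta$, $e(\bq)$ is therefore a simple eigenvalue, and the rest of the spectrum lies at or above $\frac32\Delta$. Call its eigenvector $\Omega_\bq$. Replacing $\Omega_\infty$ by $|0\rangle$ in the bound on $K$ gives, for all $\bq$,
\beq\label{atomlower}
H(\bq)\ge t_\bq|0\rangle\langle0|+\tfrac32\Delta\,(1-|0\rangle\langle0|)-C\delta\Delta .
\eeq
Comparing this with the upper bound on $e(\bq)$, and fixing phases, we find for $t_\bq,t_{\bq'}\le\Delta$
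\beq\label{overlap}
\langle0|\Omega_\bq\rangle\ge1-C\delta,\qquad |\langle\Omega_\bq,\Omega_{\bq'}\rangle-1|\le C\delta .
\eeq

Next we use $\Omega_{\mathbf 0}$ as a trial state for $H(\bq)$. Its mean energy is $\bar H=e(\mathbf 0)+t_\bq$. Its variance is at most $q^2\langle\bP_f^2\rangle/M^2\le4t_\bq e(\mathbf 0)$. Temple's inequality~\cite{rs} says that the lowest eigenvalue is at least $\bar H-\mathrm{Var}/(E_1-\bar H)$, whenever the rest of the spectrum lies at or above some $E_1>\bar H$. With $E_1=\frac32\Delta$,
\beq\label{atomdisp}
(1-C\delta)\,t_\bq\le e(\bq)-e(\mathbf 0)\le t_\bq\qquad(t_\bq\le\Delta).
\eeq
Together with Eq.~\eqref{atomlower}, this shows that $e_0=e(\mathbf 0)\le C\delta^2E_R$.

\subsection*{Adding a quasiparticle}

Let $\chi_k$ be the positive-energy spinor of $h_0$ with positive entries, and let $\gamma^\dagger_\bk=\Psi_\bk^\dagger\chi_k$. Write $\Psi^\dagger(f)=\int_\bk\Psi^\dagger_\bk f(\bk)$ and $w_\bk=w(\cdot,\bk)\chi_k$. Then
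\beq\label{pull}
H(\bP)\gamma_\bk^\dagger=\gamma_\bk^\dagger\,[H(\bP-\bk)+E_k]+\Psi^\dagger(w_\bk).
\eeq

The field $\Psi(f)$ is the sum of an annihilation and a creation operator for quasiparticles of $h$. By the Cauchy-Schwarz inequality, an annihilation operator obeys $\|a(f)\Phi\|\le\||h|^{-1/2}f\|\,\|K^{1/2}\Phi\|$. This bound and its adjoint give
\[
\big\|(K+\Delta)^{-1/2}\Psi^\#(f)(K+\Delta)^{-1/2}\big\|\le2\Delta^{-1/2}\big\||h|^{-1/2}f\big\|,
\]
where $\Psi^\#$ is $\Psi$ or $\Psi^\dagger$. Now $\||h_0|^{-1/2}w_\bk\|^2\le U\delta/2$, and $\langle\Omega_\bq,K\Omega_\bq\rangle\le e(\bq)\le2\Delta$. With Eq.~\eqref{static} we obtain the first of the bounds
\beq\label{fields}
\big\|(K+\Delta)^{-1/2}\Psi^\#(w_\bk)\Omega_\bq\big\|^2\le CU\delta,\qquad
\big\|(K+\Delta)^{1/2}\gamma_\bk\Omega_\bq\big\|^2\le CU\delta\qquad(t_\bq\le\Delta).
\eeq
For the second, the adjoint of Eq.~\eqref{pull} gives
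\[
\gamma_\bk\Omega_\bq=-[H(\bq-\bk)+E_k-e(\bq)]^{-1}\Psi(w_\bk)\Omega_\bq .
\]
The bracket acts in the sector $Q=-1$, where $K\ge(1-\delta)^2\Delta$. It is therefore at least $K-C\delta\Delta\ge(K+\Delta)/3$, and the second bound follows from the first.

Fix $\bP$, and define
\[
S=\{\bk:\ E_k\le2\Delta,\ t_{\bP-\bk}\le\Delta\},\qquad
T\phi=\int_S\phi(\bk)\,\gamma_\bk^\dagger\Omega_{\bP-\bk},\qquad
\Theta\phi=\int_S\phi(\bk)\,\Psi^\dagger(w_\bk)\Omega_{\bP-\bk}.
\]
The volume of $S$ is at most $CN(0)\Delta$. The vector $T\phi$ lies in the domain of $H(\bP)$, because $\Omega_\bq$ lies in the domain of the number operator and $W$ is bounded and changes that number by at most two. With $z=e_0+\Delta-\kappa$, Eq.~\eqref{pull} becomes
\beq\label{inter}
[H(\bP)-z]\,T\phi=T(D\phi)+\Theta\phi,\qquad D(\bk)=e(\bP-\bk)-e_0+E_k-\Delta+\kappa .
\eeq
The polaronic shift has cancelled, and $\kappa\le D\le3\Delta$.

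Anticommuting the operators gives the kernels
\begin{align}
(1-T^\dagger T)(\bk,\bk')&=\langle\gamma_{\bk'}\Omega_{\bP-\bk},\gamma_\bk\Omega_{\bP-\bk'}\rangle=O(U\delta/\Delta),\label{kern1}\\
(T^\dagger\Theta)(\bk,\bk')&=\chi_k^\dagger w(\bk,\bk')\chi_{k'}\langle\Omega_{\bP-\bk},\Omega_{\bP-\bk'}\rangle
-\langle\Psi(w_{\bk'})\Omega_{\bP-\bk},\gamma_\bk\Omega_{\bP-\bk'}\rangle\nonumber\\
&=\chi_k^\dagger w(\bk,\bk')\chi_{k'}+O(U\delta).\label{kern2}
\end{align}
The errors are pointwise, by Eqs.~\eqref{overlap} and~\eqref{fields}. In particular $\|1-T^\dagger T\|\le C\delta^2$, so $T$ is injective and has closed range.

\subsection*{The remaining states are gapped}

Let $Bf=\Psi^\dagger(f)\Omega_\infty$ and $B_0f=\Psi^\dagger(f)|0\rangle$, so that $\|B-B_0\|\le\sqrt2\,\delta$. A state with $Q=1$ that is orthogonal to the range of $B$ contains at least three quasiparticles of $h$, and has $K\ge2\Delta$. On the range of $B$ we use $x\ge2\Delta-\Delta^2/x$ for $x>0$. With Eq.~\eqref{static},
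\[
K\ge2\Delta-\Delta^2Bh^{-1}B^\dagger\ge2\Delta-\Delta^2B_0h_0^{-1}B_0^\dagger-C\delta\Delta\qquad(Q=1).
\]
The operator $B_0h_0^{-1}B_0^\dagger$ equals $1/E_k$ on states with one BCS quasiparticle and vanishes on the rest. Adding the recoil, we get
\[
H(\bP)\ge\tfrac32\Delta-\tfrac12\Delta\,T_0T_0^\dagger-C\delta\Delta,\qquad T_0\phi=\int_S\phi(\bk)\gamma_\bk^\dagger|0\rangle .
\]
Now $T_0^\dagger T$ is multiplication by $\langle0|\Omega_{\bP-\bk}\rangle$, so Eqs.~\eqref{overlap} and~\eqref{kern1} give $\|T-T_0\|^2\le C\delta$. If $\Phi$ is orthogonal to the range of $T$, then $\|T_0^\dagger\Phi\|^2\le C\delta\|\Phi\|^2$, and so $H(\bP)-z\ge\Delta/3$ on such vectors. We also have $H(\bP)-z\ge K-1.1\Delta$. Averaging these with weights $9/10$ and $1/10$,
\beq\label{gap}
\langle\Phi,[H(\bP)-z]\Phi\rangle\ge\tfrac1{10}\langle\Phi,(K+\Delta)\Phi\rangle .
\eeq

\subsection*{Effective two-body problem}

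Any vector with $Q=1$ can be written as $\psi=T\phi+\Phi$, with $\Phi$ as above. By Eq.~\eqref{inter}, the cross term in $\langle\psi,(H-z)\psi\rangle$ is $2\,\mathrm{Re}\langle\Phi,\Theta\phi\rangle$. By Eq.~\eqref{fields}, its modulus is at most $\frac1{20}\langle\Phi,(K+\Delta)\Phi\rangle+CU\delta(\int_S|\phi|)^2$. Define
\[
\mathcal Q_\pm[\phi]=\int_SD|\phi|^2+\int_S\!\int_S\bar\phi(\bk)\,\chi_k^\dagger w(\bk,\bk')\chi_{k'}\,\phi(\bk')\pm CU\delta\Big(\int_S|\phi|\Big)^2 .
\]
Equations~\eqref{inter}--\eqref{gap} then give
\beq\label{sandwich}
\langle T\phi,(H-z)T\phi\rangle\le\mathcal Q_+[\phi],\qquad
\langle\psi,(H-z)\psi\rangle\ge\mathcal Q_-[\phi]+\tfrac{\Delta}{20}\|\Phi\|^2 .
\eeq
By the min-max principle, $\nu(\bP,\kappa)$ lies between the largest dimensions of subspaces on which $\mathcal Q_+$ and $\mathcal Q_-$ are negative. These dimensions are finite, because $D\ge\kappa$ and the kernels are bounded. So the spectrum below $z$ consists of bound states. The error in $\mathcal Q_\pm$ has the form of a weak contact interaction, which is why the bounds survive as $\kappa\to0$.

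\section*{Reduction to the Fermi surface}

Write $\bk=(k_F+\xi/v_F)\bn$; on $S$ we have $|\xi|\le\sqrt3\Delta$. Define
\[
I(\bn)=\frac1\pi\int d\xi\,\Big(\frac k{k_F}\Big)^{d-1}\frac{1_S}{D},\qquad
D_0=\kappa+t_{\bP-k_F\bn}+\frac{\xi^2}{2\Delta},\qquad\text{so that}\quad r(\bn)=\frac1\pi\int_{-\infty}^{\infty}\frac{d\xi}{D_0}.
\]
With $\rho^2=\Delta/Mv_F^2$, expanding the square gives $|t_{\bP-\bk}-t_{\bP-k_F\bn}|\le(\rho+\rho^2)D_0$. We also have $E_k-\Delta=\xi^2/(E_k+\Delta)$ and Eq.~\eqref{atomdisp}. On $S$, therefore, $D\ge D_0/2$ and
\[
(k/k_F)^{d-1}D^{-1}=D_0^{-1}\,[1+O(\ep+|\xi|/\Delta)] .
\]
The term $|\xi|/\Delta$ integrates to at most $C\ln(1+r^2)\le Cr^{1/2}$. Outside $S$, either $|\xi|>\sqrt3\Delta$ or $D_0\ge\Delta/2$, so this region contributes at most $C$ to $r$. Thus $|I-r|\le C(\ep r+r^{1/2}+1)$. Treating $r\ge1$ and $r<1$ separately, we obtain
\beq\label{Ir}
|I^{1/2}-r^{1/2}|\le C(\ep\,r^{1/2}+1).
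\eeq
Put $\bar\lambda=\bar g\langle r\rangle$. Then $U\int_SD^{-1}=\bar g\langle I\rangle\le C(\bar\lambda+\bar g)$.

Now substitute $\phi=D^{-1/2}f$ in $\mathcal Q_\pm$. We make three replacements, each of which costs at most $C\ep(1+\bar\lambda)$ in operator norm.

(i) We drop the last term of $\mathcal Q_\pm$. It is at most $CU\delta\,\|f\|^2\int_SD^{-1}$.

(ii) We replace $\chi_k^\dagger w\chi_{k'}$ by $J(k_F\bn-k_F\bn')$. At the Fermi surface $\chi=(1,1)^T/\sqrt2$, so $V$ drops out. Also $w$ has Lipschitz constant $Ub$. The error in the kernel is thus at most $CU(|\xi|+|\xi'|)/\Delta$. Since $D\ge\xi^2/3\Delta$ on $S$, the Hilbert-Schmidt norm of the error is at most
\[
CU\Big(\int_S\frac1D\Big)^{1/2}\Big(\int_S\frac{\xi^2}{\Delta^2D}\Big)^{1/2}\le C\sqrt{\bar g(\bar\lambda+\bar g)} .
\]

(iii) The form is now $\|f\|^2-\langle f,\mathcal B_0f\rangle$, where $\mathcal B_0$ acts on $f$ only through the radial integral of $D^{-1/2}f$. Hence $\mathcal B_0$ has the same nonzero eigenvalues as $I^{1/2}\cG I^{1/2}$. We replace $I$ by $r$. The kernel of $\cG$ is bounded by $\bar g$, so by Eq.~\eqref{Ir} the error is at most $C\bar g(\ep\langle r\rangle^{1/2}+1)(\langle r\rangle^{1/2}+1)$.

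A perturbation moves each ordered eigenvalue by at most its norm. Combined with Eq.~\eqref{sandwich}, this proves Eq.~\eqref{count}.

\section*{Dispersion of the molecule}

In this section constants may also depend on the ratios that are held fixed. Let $\lambda(\bP,\kappa)$ be the largest eigenvalue of $\mathcal B$. It equals $\sup_F\langle F,\cG F\rangle/\langle F,r^{-1}F\rangle$, so it is continuous and strictly decreasing in $\kappa$. Also $\lambda\le\bar\lambda$.

In the scaling limit, $\bar\lambda$ is bounded once $\kappa/E_\infty$ is bounded away from zero, and $\bar\lambda<1/2$ at large $P/k_F$. By Eq.~\eqref{count}, the exact $\kappa(P)/E_\infty$ therefore converges uniformly to the root of $\lambda=1$, taken as zero when there is none.

\subsection*{Contact exchange}

Here $\lambda=g\langle r\rangle$ and $\bar\lambda=(\bar g/g)\lambda$. Equation~\eqref{count} gives a state below $z$ if $\lambda\ge1+C\ep$, and none if $\lambda\le1-C\ep$, for every $\kappa$. This is the two-sided bound stated after Eq.~\eqref{means}.

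Put $x_\pm=(\kappa+a_\pm)^{1/2}$, and let $\vartheta$ be the angle between $\bn$ and $\bP$. Then $\kappa+t_{\bP-k_F\bn}=x_-^2\cos^2\frac\vartheta2+x_+^2\sin^2\frac\vartheta2$. The average of its inverse square root is $\frac12(x_+^{-1}+x_-^{-1})$ for $d=1$ and $2/(x_++x_-)$ for $d=3$. For $d=2$ it is Gauss's integral for $1/\mathcal M_2(x_+,x_-)$. This gives Eq.~\eqref{means}. The last column of Table~\ref{tab} follows from $\mathcal M_1\simeq2x_-$ and $\mathcal M_2\simeq\pi x_+/[2\ln(4x_+/x_-)]$ for $x_-\ll x_+$. In $d=2$, many-body corrections multiply the exponent by $1+O(\ep)$.

For $d=3$ the mean at $\kappa=0$ is $\max(E_R,t_\bP)^{1/2}$, which gives the existence condition. From $x_++x_-=2\sqrt{E_\infty}$ and $x_+^2-x_-^2=4\sqrt{E_Rt_\bP}$ we get $x_\pm=\sqrt{E_\infty}\pm\sqrt{E_Rt_\bP/E_\infty}$. Squaring gives Eq.~\eqref{parabola}.

For $d=1,2$ we show that $P=0$ is the unique minimum when $\alpha=E_R/E_\infty\le d/3$. Set $\kappa=\kappa(0)=E_\infty-E_R$ and $p=t_\bP/E_\infty>0$, and use units with $E_\infty=1$. Then $x_\pm^2=1+p\pm2\sqrt{p\alpha}$, and we need $\mathcal M_d>1$. By convexity of $x^{-1/2}$, $\mathcal M_d$ decreases with $\alpha$, so it suffices to take $\alpha=d/3$. Let $Z=x_+x_-$.

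For $d=1$, $Z^2=1+2p/3+p^2$ and $\mathcal M_1^2=2Z^2/(1+p+Z)$. This exceeds one because $Z<1+p/3+2p^2$.

For $d=2$, $Z^2=1-2p/3+p^2$, so $Z\ge1-p/3$. The arithmetic-geometric mean is at least the geometric mean of its first iterates. Hence $\mathcal M_2^4\ge Z(1+p+Z)/2\ge1+p^2/3$.

For $d/3<\alpha<1$ the curvature at $P=0$ is negative by Eq.~\eqref{mass}. For $\alpha\ge1$ there is no midgap solution at $P=0$, but there is one at $k_F$. In both cases the minimum is off center.

\subsection*{Effective mass}

The condition $\lambda=1$ says that the lowest eigenvalue of $(\kappa+t_{\bP-k_F\bn})^{1/2}-\sqrt{2\Delta}\,\cG$ is zero. Put $X=\kappa+E_R$, so that $X=E_\infty$ at $P=0$. We expand to second order in $P$, using $t_{\bP-k_F\bn}=E_R+t_\bP-2\sqrt{E_Rt_\bP}\cos\vartheta$. The function $\cos\vartheta$ couples $l=0$ only to $l=1$, with amplitude $d^{-1/2}$. Therefore
\[
\frac{X-E_\infty+t_\bP}{2E_\infty^{1/2}}-\frac{E_Rt_\bP}{2dE_\infty^{3/2}}-\frac{E_Rt_\bP}{dE_\infty^{3/2}(1-g_1/g_0)}=O(P^4),
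\]
which is Eq.~\eqref{mass} for the limiting dispersion.

It remains to show that the exact curvature converges. Equation~\eqref{count} at $M=\infty$ and $\kappa=8\bar g^2\Delta$ gives $K\ge\Delta-CE_\infty$ for $Q=1$. Hence
\[
\frac{|\bP\cdot\bP_f|}{M}\le\frac P{k_F}\Big(\frac{\bP_f^2}{2M}+E_R\Big)\le\frac P{k_F}\,\big[H(\mathbf 0)-e_0-\Delta+CE_\infty\big].
\]
At $P=0$ the eigenvalues of $\mathcal B$ are $g_l\sqrt{2\Delta/(\kappa+E_R)}$. By Eq.~\eqref{count}, the lowest state of $H(\mathbf 0)$ is then simple, with a gap of order $E_\infty$. Analytic perturbation theory for forms~\cite{kato} shows that $\kappa/E_\infty$ is analytic and bounded in a complex disk of $P/k_F$ that does not depend on $\ep$. By Vitali's theorem all its derivatives converge.

If the limiting curvature is positive, the exact dispersion is thus even and strictly convex in a fixed neighborhood of $P=0$. If $P=0$ is also the unique minimum of the limit, uniform convergence excludes a minimum outside this neighborhood. The exact minimum is then at $P=0$.

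\subsection*{Finite range in three dimensions}

If $g_l\le0$ for $l\ge1$, then $\lambda$ is at most its contact value, with equality at $P=0$. The curvature in Eq.~\eqref{mass} is positive for $E_R<E_\infty$, so the minimum is at $P=0$.

Now let $\cG\ge0$. For an attractive potential this holds because $g_l\propto\int d^3x\,|J(x)|\,j_l(k_Fx)^2$. Since $j_1$ and $j_2$ have no common positive zero, $g_1+g_2>0$ unless the range is zero.

By the shell theorem, $\langle r\rangle\le\sqrt{2\Delta/E_R}$ for all $\bP$ and $\kappa$. So $\eta=O(\ep)$ down to $\kappa=0$, and binding is decided by
\[
\lambda(\bP,0)=\sqrt{\frac{2\Delta}{E_R}}\ \max_{\|f\|=1}\Big\langle\frac{|(\cG^{1/2}f)(\bn)|^2}{|\bP/k_F-\bn|}\Big\rangle .
\]
We have $|\cG^{1/2}f|^2\le\bar g$ pointwise. The average is therefore the Coulomb potential of a bounded, nonnegative surface charge. It is continuous in $\bP$, uniformly in $f$. It is harmonic off the Fermi surface and vanishes at infinity. By the maximum principle, $\lambda(\bP,0)$ is largest at $P=k_F$, which gives Eq.~\eqref{geff}.

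Suppose the same maximum were attained at some $P\ne k_F$. The potential of the optimal $f$ would then have a maximum off the sphere. This is impossible outside, and inside it would force the potential to be constant. We would get $\lambda(\mathbf 0,0)=\lambda(k_F\hat{\mathbf z},0)$, that is, $g_{\rm eff}=\max_lg_l$.

To exclude this, let $u=|\hat{\mathbf z}-\bn|^{-1}$, whose Legendre series is $\sum_LP_L(\cos\vartheta)$. The trial vector $u^{1/2}$ for $u^{1/2}\cG u^{1/2}$ gives
\[
g_{\rm eff}\ge\frac{\langle u,\cG u\rangle}{\langle u\rangle}=\sum_l\frac{g_l}{2l+1}>g_0 .
\]
If $g_l>0$ with $l\ge1$, the trial vector $f=\sqrt{2l+1}\,P_l$ gives $g_{\rm eff}\ge g_l\sum_L\langle f^2P_L\rangle>g_l$. Here the $L=0$ term is one, the $L=2$ term is positive, and the others are nonnegative. Thus binding begins at $P=k_F$ only, and Eq.~\eqref{window} follows.

\section*{Parity transition of a heavy impurity}

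Here $\delta$ is not small. We fix the superfluid and let $M\to\infty$; constants may depend on the superfluid.

\subsection*{Zero modes and the large-mass expansion}

The matrix $\Gamma=\int_\bk h_0^{-1}$ is a combination of $\tau_1$ and $\tau_3$, with eigenvalues $\pm\Gamma_0$. Let $\zeta$ be the unit spinor with $\Gamma\zeta=\Gamma_0\zeta$. For $J_l<0$, the channel $(l,m)$ has a zero mode exactly when $J_l=J_*=-1/\Gamma_0$. The mode is proportional to $h_0^{-1}\zeta\,Y_{lm}$, so its radial part is the same for $l=0$ and $l=1$. The level descends from above as $J_l$ decreases to $J_*$, with slope $c=\Gamma_0^2/\int_\bk E_k^{-2}$. Hence the Dirac sea with all zero modes empty has $Q=0$.

Let $h_*$ and $K_*$ be the pinned operators at $J_0=J_*$, with $J_1$ equal to $0$ or $J_*$. Detune each critical coupling to $J_*+x_l/M$. Up to a constant,
\[
H(\bP)=K_*+\mathcal X/M,\qquad \mathcal X=W_1+\tfrac12(\bP-\bP_f)^2,
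\]
where $W_1$ is bounded. Let $\Pi$ project on the ground space of $K_*$, which is the Fock space of the zero modes. Since $h_*-h_0$ has finite rank, $K_*$ has a gap $\Delta_*>0$ above this space, and $\Pi_+-\Pi_+^0$ is trace class. All moments of the quasiparticle number are then finite in the range of $\Pi$. So $\mathcal X\Pi$ is bounded, uniformly for bounded $P$.

Split $\psi=\psi_0+\psi_1$ with $\psi_0=\Pi\psi$. Using $\mathcal X\ge-\|W_1\|$ and the Cauchy-Schwarz inequality, we find for large $M$
\beq\label{schur}
\langle\psi,H\psi\rangle\ge\frac{\langle\psi_0,\mathcal X\psi_0\rangle}{M}-\frac{C}{M^2}\|\psi_0\|^2+\frac{\Delta_*}2\|\psi_1\|^2 .
\eeq
The variational principle gives the matching upper bound. In each charge sector that meets the range of $\Pi$, the lowest energy is thus an isolated eigenvalue, equal to that of $\Pi\mathcal X\Pi/M$ up to $O(M^{-2})$. The other sectors lie higher by an amount of order $\Delta_*$.

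Large momenta do not compete. For $P\ge P_1$, replace $\frac12(\bP-\bP_f)^2$ by the smaller, bounded operator $\frac18P_1^2\,1(|\bP_f|\le P_1/2)$. By Chebyshev's inequality its compression to the range of $\Pi$ is at least $P_1^2/8-C$. We then apply Eq.~\eqref{schur} with $P_1$ large and fixed.

The operator $\bP_f$ can leave the range of $\Pi$ in three orthogonal ways. It can move a particle from a zero mode to the positive spectrum, from the negative spectrum to a zero mode, or from the negative to the positive spectrum. Summing these,
\beq\label{psq}
\Pi\bP_f^2\Pi=(\Pi\bP_f\Pi)^2+\beta_sn_s+\beta_pn_p+\mathrm{const},\qquad
\beta=\sum_i\langle\varphi|k_i\,\mathrm{sgn}(h_*)\,k_i|\varphi\rangle .
\eeq
Here $n_s$ and $n_p$ count the occupied $s$ and $p$ modes, $\varphi$ is the corresponding zero mode, and $\mathrm{sgn}\,0=0$. Rotation symmetry makes the one-body term diagonal. Similarly, $\Pi W_1\Pi=c(x_0n_s+x_1n_p)+\mathrm{const}$.

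\subsection*{Contact exchange}

For $J_1=0$ there is only the $s$ mode, and $\Pi\bP_f\Pi=0$. Both branches have dispersion $t_\bP+O(M^{-2})$, and they cross at $cx_0+\beta_s/2=0$. The vector $k_i\varphi$ lies in the $p$ channel, where $h_*=h_0$. Therefore
\beq\label{jcexact}
\frac{J_c}{J_*}=1+\frac1{2M\Gamma_0}\int_\bk\frac{k^2\,\zeta^\dagger h_0\zeta}{E_k^3}+O(M^{-2}).
\eeq
In the BCS limit $\zeta^\dagger\tau_1\zeta\to\pi N(0)/\Gamma_0=g_*$, and the integral approaches $2N(0)k_F^2g_*/\Delta$. This gives Eq.~\eqref{jc}.

\subsection*{Mexican-hat ground state}

Now let both couplings be critical. Call the zero modes $a_s$ and $a_i$ ($i=x,y,z$), with occupations $n_s$ and $n_i$. Then
\[
\Pi P_{f,i}\Pi=p_0D_i,\qquad D_i=a_s^\dagger a_i+a_i^\dagger a_s,\qquad
p_0=\frac{\int_\bk k\,E_k^{-2}}{\sqrt3\int_\bk E_k^{-2}},\qquad
\sum_iD_i^2=3n_s+n_p-2n_sn_p .
\]
The detunings $x_0,x_1$ set the coefficients of $n_s$ and $n_p$ freely. We choose them so that, for $\bP=p_0y\,\hat{\mathbf z}$ and up to a constant,
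\beq\label{heff}
\frac{\Pi\mathcal X\Pi}{M}=\frac{p_0^2}{2M}\big[\,2n_p(1-n_s)+y^2-2yD_z\,\big].
\eeq
Both $j=n_x+n_y$ and $n_s+n_z$ are conserved. If $n_s+n_z$ is $0$ or $2$, then $D_z=0$ and the bracket is nonnegative. If $n_s+n_z=1$, the bracket is a $2\times2$ matrix with lowest eigenvalue
\[
y^2+(j+1)-\sqrt{(j+1)^2+4y^2}.
\]
For $j\ge1$ this is nonnegative. For $j=0$, which has $Q=1$, it vanishes at $y=0$ and has its minimum $-1/4$ at $y^2=3/4$.

The lowest state thus has $Q=1$ and $P=\sqrt3p_0/2$. It lies $p_0^2/8M$ below every other charge sector and below every state at $P=0$. The error in Eq.~\eqref{schur} is $O(M^{-2})$, so for large $M$ the exact ground state also has $Q=1$, at a momentum that tends to $\sqrt3p_0/2$. The inequalities are strict, and so they persist for nearby $x_0,x_1$. In the BCS limit $p_0\to k_F/\sqrt3$, which gives the radius $k_F/2$ and the depth $E_R/12$ quoted in the main text.

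\end{document}
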